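\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bfF}{{\mathbf{F}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ct}[1]{\fbox{\rm #1}}

\begin{document}

\title[Cremona groups with a fixed point]{Finite subgroups of the plane Cremona group with a fixed point: conjugacy classes in every characteristic}
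\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite subgroups of the plane Cremona group have a fixed point on some smooth model, over an algebraically closed field of any characteristic $p$. Groups that are cyclic modulo a normal $p$-subgroup always do. For the others we give a list without overlaps, together with complete conjugacy invariants. Over the complex numbers this settles the conic bundle case of a theorem of Dolgachev and Duncan.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $G$ be a finite subgroup of the Cremona group $\Cr_2(k)$. As in \cite{DD16}, the group $G$ \emph{has a fixed point} if it can be regularized on a smooth projective surface $X$ with $X^G\neq\emptyset$. For $k=\bbC$, Dolgachev and Duncan \cite[Theorem 1.1]{DD16} proved that a non-cyclic group with a fixed point has one either on a del Pezzo surface of one of seven kinds or on a minimal conic bundle. The last case contains infinitely many families. There they obtain restrictions on the abstract group, but they do not determine the actions or their conjugacy classes. In this paper we determine both, and we remove the hypothesis on the characteristic.

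Let $O_p(G)$ be the largest normal $p$-subgroup of $G$, taken to be trivial if $p=0$. We call $G$ \emph{cyclic mod $p$} if $G/O_p(G)$ is cyclic. These groups have a fixed point on every model (Proposition~\ref{prop:cyclic}), so they play the part that cyclic groups play over $\bbC$.

In the list below, $x$ is the fixed point and $\zeta_n$ is a generator of $\mu_n$, for $n$ prime to $p$. In cases \ct{6} to \ct{1} we require that $\Pic(X)^G$ have rank one. In cases \ct{C1} to \ct{C4}, $H$ is a finite group of maps $t\mapsto at+b$, and $X$ is a minimal conic bundle over the $t$-line whose generic fiber has the given equation.

\begin{thm}\label{thm:main}
A finite subgroup of $\Cr_2(k)$ has a fixed point if and only if it is cyclic mod $p$ or is conjugate to one of the following groups $G$.
\begin{enumerate}
\item[\ct{L}] $X=\bbP^2$, and $G\subset\GL_2(k)$ is diagonal or irreducible.

\item[\ct{8}] $(p>0)$ $X=\bbP^1\times\bbP^1$, and $G=W\rtimes G_0$ acts on $\bbA^1\times\bbA^1$. Here $W\ne0$ is a group of translations, and $G_0\subset\GL_2(k)$ is diagonal, or monomial and irreducible.

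\item[\ct{F}] $(p>0)$ $G=W\rtimes G_0$ acts on the total space of $\calO_{\bbP^1}(d)$, $d\ge1$. Here $W\subset H^0(\calO(d))$ is a subgroup without base points, acting by translations, and $G_0\subset\Aut(\bbP^1,\calO(d))$. Either $d=1$ and $X=\bbP^2$, or $G_0$ fixes a point of $\bbP^1$ and $X=\bfF_d$.

\item[\ct{6}] $(p\ne3)$ $X$ is the del Pezzo surface of degree $6$, and $G\cong\frakS_3\times2$ is the stabilizer of a point that lies on no line.

\item[\ct{4}] Either $p=2$ and $X$ is any del Pezzo surface of degree $4$; or $p\neq2,3$, $X$ is the surface \eqref{eq:dp4}, $x=(1:1:1:0:0)$, and $G$ is $3:4$ or $2^2:\frakS_3$.

\item[\ct{3}] $X$ is a cubic surface. If $p\ne3$, it is $t_0^3+t_1^3+t_2^3+t_3^3+t_0t_1(at_2+bt_3)=0$, with $x=(0:0:1:-1)$. If $p=3$, it is $t_0^2t_2+t_1^2t_3+c(t_2,t_3)=0$, with $x=(1:0:0:0)$.

\item[\ct{2A}] $(p\ne2)$ $X$ is a del Pezzo surface of degree $2$, $x$ lies on the ramification curve, and $G$ contains the Geiser involution.

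\item[\ct{2B}] $(p\ne2)$ $X$ is a del Pezzo surface $w^2=t_2^4+t_2^2f_2(t_0,t_1)+f_4(t_0,t_1)$ of degree $2$, and $G\subset\GL_2(k)$ acts on $(t_0,t_1)$.

\item[\ct{1}] $X$ is a del Pezzo surface of degree $1$.

\item[\ct{C1}] $(p\ne2)$ $X$ is $uv=\varphi(s(t))$, and $G=\langle u\leftrightarrow v\rangle\times H$. Here $|H|$ is even, $k[t]^H=k[s]$, the polynomial $\varphi$ is squarefree of even degree, and $\varphi(s(t))$ has at least six simple roots.

\item[\ct{C2}] $(p\ne2)$ $X$ is $a_1y_1^2+a_2y_2^2+a_3y_3^2=0$. The $a_i$ are binary forms whose degrees have the same parity, and at most one is constant. Their product is squarefree of degree at least $4$ and vanishes at $t=\infty$. The group $H$ permutes their zero sets $\Sigma_i$, and $G=2^2.H$ consists of all lifts of elements of $H$ that permute and rescale the $y_i$.

\item[\ct{C3}] $X$ is $uv=f(t)$, where $f$ is squarefree of odd degree at least $3$ and $f\circ h=\chi(h)f$ for $h\in H$. For some $m\ge2$ prime to $p$ and some character $\theta$ of $H$ with $\theta^2=\chi^m$, the group $G$ is generated by $u\leftrightarrow v$ and all maps
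\[(u,v,t)\mapsto(\alpha u,\beta v,h(t)),\qquad \alpha\beta=\chi(h),\quad\alpha^m=\theta(h).\]

\item[\ct{C4}] $(p>2)$ $X$ is $uv=\prod_{w\in W}(t-w)$, where $H=W\rtimes\mu_n$, the subgroup $W\subset k$ is non-zero, and $n$ is even. For some even $m\ge4$ prime to $p$, the group $G$ is generated by the maps sending $(u,v,t)$ to
\[(u,v,t+w)\ \ (w\in W),\qquad(\zeta_mu,\zeta_m^{-1}v,t),\qquad(v,\zeta_nu,\zeta_nt).\]
\end{enumerate}
\end{thm}

If $p\nmid|G|$, then \ct{8}, \ct{F} and \ct{C4} do not occur, and we may take $H=\mu_n$.

Table~\ref{tab:data} attaches a \emph{datum} to each conic bundle in the list. There $G_K$ is the kernel of the action on the base, and $\Sigma\subset\bbP^1$ is the set of points with singular fiber. The choice of the point $t=\infty$ is not part of the datum.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Case & $G_K$ & Datum\\
\hline
\ct{C1} & $2$ & $H$ and the set $\Delta=\{\varphi=0\}\subset\bbP^1/H$\\
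\ct{C2} & $2^2$ & $H$ and the unordered triple $\Sigma_1,\Sigma_2,\Sigma_3$\\
\ct{C3} & $D_{2m}$ & $H$, $\Sigma$, $m$, and the lift $y\mapsto\theta(h)y$ of $H$ to $y^2=f^m$\\
\ct{C4} & $m$ & $H$ and $m$\\
\hline
\end{tabular}
\end{center}
\caption{The data of the conic bundles in Theorem~\ref{thm:main}.}
\label{tab:data}
\end{table}

\begin{thm}\label{thm:conj}
Consider the groups listed in Theorem~\ref{thm:main} that are not cyclic mod $p$. Conjugate groups belong to the same case and fall under the same item below. Within one case and one item, two groups are conjugate in $\Cr_2(k)$ if and only if the stated condition holds.
\begin{enumerate}
\item[(a)] \ct{L}, diagonal: they are isomorphic.
\item[(b)] \ct{L}, irreducible, or \ct{8} with $W$ in a coordinate axis. Here $G$ is a central extension by $\mu_m$ of a group $H\subset\PGL_2(k)$, given by the action on $\bbP(k^2)$ or on that axis. The condition is that some isomorphism of the groups induce on $H$ a conjugation in $\PGL_2(k)$, and on $\mu_m$ the identity or the inversion.
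\item[(c)] \ct{8} with $W$ spanning $k^2$: they are conjugate in the affine group.
\item[(d)] \ct{F}: they have the same $d$, and the pairs $(W,G_0)$ are conjugate under $\Aut(\bbP^1,\calO(d))$.
\item[(e)] \ct{6} to \ct{1}: an isomorphism of the surfaces carries one group to the other.
\item[(f)] \ct{C1} to \ct{C4}: an element of $\PGL_2(k)$ carries one datum to the other.
\end{enumerate}
\end{thm}

We do not classify the groups that are cyclic mod $p$ up to conjugacy. Over $\bbC$ this was done by Blanc \cite{Bl11}. Nor do we tabulate the groups under (e). Over $\bbC$ they are listed in \cite{DD16,DI}, and the automorphism groups of del Pezzo surfaces for $p>0$ are found in \cite{DD19,DM1,DM2}.

In characteristic zero, items (a), (b) and (e) are known. Cheltsov, Tschinkel and Zhang have completed the birational classification of linear actions \cite{CTZ25} and of actions on minimal del Pezzo surfaces \cite{CTZ26}, leaving aside non-linear actions on conic bundles. Degree $4$ is treated by Shramov and Trepalin \cite{ST}. In degree $6$, the group $\frakS_3$ is linearizable \cite{LPR} and $\frakS_3\times2$ is not \cite{Isk08}.

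The surfaces in \ct{C3} and \ct{C4} are the exceptional conic bundles of \cite{DI}. Those in \ct{C2}, with their triples $\Sigma_i$, appear in Blanc's work on algebraic subgroups \cite{Bl09}. See also \cite{Bl06} for abelian groups and \cite{Tsy} for equations of conic bundles. Our contribution over $\bbC$ is the exact list of actions on conic bundles that have a fixed point, with all coincidences among them and with the other cases. For $p>0$, our treatment of del Pezzo surfaces follows the outline of \cite{DD16}, with arguments that allow $p$ to divide $|G|$.

\section{Preliminaries}

We write $n$ for a cyclic group of order $n$, $D_{2m}$ for a dihedral group of order $2m$, and $\epsilon$ for $\zeta_3$. A group is \emph{tame} if $p$ does not divide its order.

Let $G$ act faithfully on $X$, fixing $x$, and put $V=T_xX$. The kernel of $G\to\GL(V)$ is a $p$-group. Hence $V$ is reducible if and only if $G/O_p(G)$ is abelian, in which case we call $G$ \emph{triangular}. Likewise, a finite group acting faithfully on a smooth curve with a fixed point is cyclic mod $p$. A tame group fixing a point of $\bbP^2$ or of $\bbP^1\times\bbP^1$ is in case \ct{L}, by complete reducibility.

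\begin{prop}\label{prop:cyclic}
A group $G$ that is cyclic mod $p$ has a fixed point on every smooth projective rational $G$-surface $X$.
\end{prop}

\begin{proof}
We recall why $G=P\rtimes C$, with $P=O_p(G)$, is a quotient of the absolute Galois group $\Gamma$ of $k((t))$. This is clear if $P=1$. Otherwise let $N$ be a minimal normal subgroup of $G$ in the center of $P$, and by induction take a surjection $\Gamma\to G/N$. It lifts to $G$, since $\operatorname{cd}_p\Gamma\le1$. There are infinitely many lifts, because by Artin--Schreier theory
\[H^1(\Gamma,N)=\Bigl(N\otimes\bigoplus_{j>0,\ p\nmid j}k\,t^{-j/|C|}\Bigr)^C\]
is infinite. A lift that is not surjective is determined by its image, which is a complement to $N$. So some lift is surjective.

By the Harbater--Katz--Gabber theorem \cite[Theorem 4.9]{BCPS}, this local action comes from a faithful action of $G$ on a smooth projective curve $Z$ with a fixed point $z$. The twist of $X$ by $k(Z)/k(Z)^G$ is separably rationally connected over the function field of a curve, so it has a rational point \cite{dJS}. Such a point is an equivariant morphism $Z\to X$, and the image of $z$ is fixed.
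\end{proof}

Every rational $G$-surface has an equivariant birational morphism to a \emph{minimal del Pezzo $G$-surface}, where $\Pic(X)^G$ has rank one, or to a \emph{minimal conic bundle} $X\to B=\bbP^1$, where it has rank two \cite[Theorem 2.6]{ESS}. Fixed points map to fixed points. On a minimal conic bundle, the stabilizer of each of the $r=8-K_X^2$ singular fibers exchanges its components.

On a minimal del Pezzo $G$-surface of degree $d\le6$, the size of any invariant set of lines is divisible by $d$. If $d\geq4$, at most two lines pass through a point. So a fixed point then lies on no line, and its blow-up is a del Pezzo surface. For $d\le5$, the group $\Aut(X)$ acts faithfully on $\Pic(X)$.

We use the following part of Iskovskikh's classification of links \cite{Isk96}. See \cite[\S7]{DI} for the equivariant version, and \cite[\S2, Proposition 2.10]{ESS} for the version over any perfect field.

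\begin{prop}\label{prop:links}
An equivariant birational map between surfaces of these two kinds is a composition of isomorphisms and links, and the following hold.
\begin{enumerate}
\item A link from a del Pezzo surface of degree at most $4$ leads to an isomorphic $G$-surface, except for the blow-up of a fixed point in degree $4$, which gives a conic bundle with $r=5$.
\item A link from a conic bundle with $r\ge4$ is a map over $B$, or the inverse of that blow-up, or the passage to a second conic bundle on the same surface. In the last case the surface is del Pezzo and $r\in\{4,6,7\}$. For $r=6,7$ the two bundles are exchanged by the Geiser or Bertini involution, which commutes with $G$.
\item A link from $\bfF_e$, $e\ge1$, is a map over $B$ or the contraction $\bfF_1\to\bbP^2$. A link from $\bbP^2$ begins by blowing up an orbit with no three collinear points. If the orbit is a point, the link is the inverse of that contraction.
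\end{enumerate}
\end{prop}

Put $K=k(B)=k(t)$.

\begin{lem}\label{lem:line}
Let a finite group $G$ act on $B$ with kernel $G_K$, and semilinearly on a one-dimensional $K$-vector space $\Lambda$. Then $\Lambda$ is determined up to isomorphism by the character through which $G_K$ acts. If $G$ fixes a point $b\in B$, then $G$ acts on some non-zero $u\in\Lambda$ by a character $G\to k^*$.
\end{lem}

\begin{proof}
The first claim is Hilbert's Theorem 90. For the second, write $gu=c_gu$. The homomorphism $g\mapsto\operatorname{ord}_bc_g$ vanishes because $G$ is finite. So $g\mapsto c_g(b)$ is a character of $G$. It extends the character of $G_K$, and the first claim applies.
\end{proof}

\begin{lem}\label{lem:tree}
Let $X\to B$ be a minimal conic bundle, and let $G_b$ be the stabilizer of $b\in B$. Let $X'$ be a regular $G_b$-equivariant model of the generic fiber over $\calO_{B,b}$. Suppose that $X'_b$ is smooth, or consists of two $(-1)$-curves exchanged by $G_b$. If one of $X_b$, $X'_b$ is singular, then the two models coincide over $\calO_{B,b}$. In all cases, $G_b$ fixes a point of $X_b$ if and only if it fixes a point of $X'_b$.
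\end{lem}

\begin{proof}
By Tsen's theorem the generic fiber is $\bbP^1_K$. Its smooth models are the vertices of the Bruhat--Tits tree at $b$, and its models with two components are the edges. The edges at a vertex correspond to the points of the closed fiber. A group that inverts an edge of a tree preserves no vertex and no other edge. A group that fixes two distinct vertices fixes the path between them, hence an edge at each.
\end{proof}

In Sections~\ref{sec:98}--\ref{sec:conic} we assume that $G$ fixes $x\in X$ and is not cyclic mod $p$. In degree at most $6$, the del Pezzo $G$-surface $X$ is assumed minimal. The surface $\bfF_1$ and the surface of degree $7$ are never minimal del Pezzo $G$-surfaces.

\section{del Pezzo surfaces of degree $9$ and $8$}\label{sec:98}

\begin{thm}[Cases \ct{L}, \ct{8}, \ct{F}]\label{thm:98}
Let $X$ be $\bbP^2$ or $\bbP^1\times\bbP^1$. If $V$ is irreducible, then $G$ is in case \ct{L}, \ct{8} or \ct{F}. Otherwise $G$ is conjugate to a group with a fixed point on the conic bundle $\bfF_1$.
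\end{thm}

\begin{proof}
Let $X=\bbP^2$. If $V$ is reducible, blow up $x$. Suppose it is irreducible. The complement of $x$ is the total space of $\calO(1)$, and $G\subset U\rtimes\GL(U)$ with $U=H^0(\calO(1))$. Put $W=G\cap U$, and let $G_0$ be the image of $G$ in $\GL(U)$. It is irreducible.

If $W\ne0$, then $U$ is the sum of the scalar multiples of a simple $\mathbb F_p[G_0]$-submodule. So $U$ is semisimple, and $W$ has an invariant complement $U'$. If $W=0$, put $U'=U$. In both cases $G=W\rtimes G_1$, where $G_1=G\cap(U'\rtimes G_0)$.

The group $G_1$ preserves a rational section of $\calO(1)$. If it acts faithfully on $\bbP^1$, this is the additive form of Hilbert's Theorem 90. If not, the kernel is tame and cyclic, and we take its unique fixed section. Translation by this section commutes with $W$ and conjugates $G_1$ to $G_0$. This gives \ct{L} if $W=0$. Otherwise $W$ spans $U$, and we get \ct{F}.

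Let $X=\bbP^1\times\bbP^1$ and $x=(\infty,\infty)$. Then $G$ acts on $\bbA^2$ by affine maps with monomial linear part. If the linear part is reducible, $G$ fixes a point at infinity in $\bbP^2$, and we blow it up.

Otherwise let $W$ be the subgroup of translations. The elements with diagonal linear part form a normal subgroup $W\rtimes A$ of index $2$, and all complements $A$ are conjugate under $W$. The tame group $A$ fixes a point of $\bbA^2$, which is unique by irreducibility. So the $W$-orbit of that point is $G$-invariant. Taking the point as origin gives $G=W\rtimes G_0$, which is in case \ct{L} or \ct{8}.
\end{proof}

\section{del Pezzo surfaces of degree $6$ and $5$}

\begin{thm}[Case \ct{6}]
If $X$ has degree $6$ or $5$, then either $G$ is in case \ct{6}, or it is conjugate to a group with a fixed point on $\bbP^2$ or $\bbP^1\times\bbP^1$.
\end{thm}

\begin{proof}
In degree $6$, the surface is $t_1t_2t_3=1$ in $(\bbP^1)^3$, and we may take $x=(1,1,1)$. The stabilizer of $x$ is $\frakS_3\times2$. As $G$ is non-cyclic and transitive on the six lines, it is either this group or the group $\frakS_3$ of permutations of the $t_i$.

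If $p=3$, then $G$ is triangular, so it has a fixed point on the blow-up of $x$. Contracting the three curves $t_i=1$ then gives $\bbP^1\times\bbP^1$. Suppose $p\ne3$ and $G=\frakS_3$. In the coordinates $y_i=(t_i-\epsilon)/(t_i-\epsilon^2)$ the equation becomes
\[a(y_1+y_2+y_3)+b(y_1y_2+y_1y_3+y_2y_3)=0,\]
with $ab\ne0$ by smoothness. So $(y_1:y_2:y_3)$ is an equivariant birational map to $\bbP^2$, on which $(1:1:1)$ is fixed.

In degree $5$, blow up $x$ and contract the five disjoint lines that meet the exceptional curve. We obtain $\bbP^2$ with an invariant smooth conic $C$ and a $G$-orbit of five points on it. If $p=2$, the common point of the tangents to $C$ is fixed. If $p\ne2$, a group $2^2$ fixes no point of $C$. So the transitive group $G\subset\frakS_5$ does not contain the alternating group, and therefore has a normal subgroup of order $5$. This subgroup fixes one or two points of $C$. That point, or the intersection of the tangents at those two points, is fixed by $G$.
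\end{proof}

\section{del Pezzo surfaces of degree $4$}\label{sec:4}

The following facts hold in every characteristic; see \cite{DD18}, \cite[\S3]{DD19} and \cite[\S4]{ST}. The surface $X\subset\bbP^4$ is the base locus of a pencil $B$ of quadrics. The set $\Sigma\subset B$ of singular members consists of five cones over smooth quadric surfaces. Their rulings give five pairs of conic classes, which span $\Pic(X)_\bbQ$. The kernel of the action of $\Aut(X)$ on $B$ is $2^4$. It is simply transitive on the $16$ lines, and it acts on the conic classes as the group of all exchanges in an even number of pairs. Every isomorphism $(B,\Sigma)\to(B',\Sigma')$ is induced by an isomorphism $X\to X'$.

If $p=2$, then $X$ has a canonical point, which is fixed by $\Aut(X)$ \cite{DD18}.

The blow-up $Y$ of $x$ is a minimal conic bundle whose fibers are cut out by the hyperplanes $T_xQ$, $Q\in B$. Thus its base is $B$, its singular fibers lie over $\Sigma$, and their components correspond to the ten conic classes.

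\begin{thm}[Case \ct{4}]\label{thm:4}
Suppose that $p\ne2$ and that $G$ fixes no point of $Y$. Then $p\ne3$, the surface $X$ is isomorphic to
\begin{equation}\label{eq:dp4}
t_1^2+\epsilon t_2^2+\epsilon^2t_3^2+t_4^2=t_1^2+\epsilon^2t_2^2+\epsilon t_3^2+t_5^2=0
\end{equation}
with $x=(1:1:1:0:0)$, and $G$ is the stabilizer $2^2:\frakS_3$ of $x$ or its subgroup $3:4$. Neither group fixes a point of $B$.
\end{thm}

\begin{proof}
The exceptional curve $E$ is a double cover of $B$. Since $G$ fixes no point of $E$, its image $H$ in $\Aut(B)$ exchanges the two branch points. So $H\cong D_{2n}$ with $p\nmid n$, and its other orbits have size $n$ or $2n$. It fixes no point of $\Sigma$, since the node of that fiber would be fixed. Hence either $n=5$, or $n=3$ and $\Sigma$ contains both branch points.

Suppose $n=5$. Then $G\cap2^4$ embeds in $\GL(V)$ and is stable under a $5$-cycle, so it is trivial and $G\cong D_{10}$. The subgroup of order $5$ fixes exactly one line, because it centralizes no non-trivial element of $2^4$. That line is $G$-invariant, contrary to minimality.

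So $n=3$. Then $\Sigma$ determines $X$ to be \eqref{eq:dp4}, and the two displayed quadrics are the branch points. Over each branch point the two conics through $x$ are tangent at $x$. Their planes meet in the line joining $x$ to the vertex of the cone, so this line is tangent to $X$. This means that $t_4=t_5=0$ at $x$. After sign changes, $x=(1:1:1:0:0)$.

The stabilizer $2^2:\frakS_3$ has a normal subgroup $C$ of order $3$ with quotient $D_8$, and $C\subset G$. The centralizer of $C$ in $2^4$ is the group $I$ of sign changes of $t_4,t_5$. So $C$ fixes exactly four lines, and $I$ permutes them simply transitively. The transitive subgroups of $D_8$ are therefore $I$, the cyclic group of order $4$, and $D_8$. Now $G/C$ is transitive by minimality, and it is not $I$ because $H\cong\frakS_3$.
\end{proof}

Both groups are minimal, since the four lines form a quadrangle whose classes span the four-dimensional space $\Pic(X)_\bbQ^C$.

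\section{del Pezzo surfaces of degree $3$}

\begin{thm}[Case \ct{3}]
If $X$ is a cubic surface, then $(X,x)$ is as in case \ct{3}.
\end{thm}

\begin{proof}
Let $\Gamma$ be the tangent plane section at $x$. Since $T_x\Gamma=V$, the kernel of the action on $\Gamma$ is a $p$-group. By minimality, $\Gamma$ is irreducible or consists of three lines through $x$, permuted transitively. If $\Gamma$ were cuspidal, $G$ would fix a point of its normalization and be cyclic mod $p$. If $\Gamma$ is nodal, its projective automorphism group is $\mu_3(k)\rtimes2$, so $p\ne3$ and $G$ maps onto $\frakS_3$. In the case of three lines, the kernel of $G\to\frakS_3$ acts on $V$ by scalars.

Given a tame abelian subgroup of $G$, we choose eigencoordinates $(t_0:t_1:z:w)$ with $w$ invariant, $x=(0:0:0:1)$, and tangent plane $z=0$. The equation contains $w^2z$, and it restricts on $z=0$ to $wq(t_0,t_1)+c(t_0,t_1)$. Either $q$ is squarefree, or $q=0$ and $c$ is squarefree.

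Let $p\ne3$. We claim that some $g\in G$ of order $3$ has eigenvalues $\epsilon,\epsilon^2$ on $V$. If $G$ maps onto $\frakS_3$, take $g$ in the commutator subgroup. Otherwise the image of $G$ in $\GL(V)$ is non-cyclic and has a scalar subgroup of index $3$. It then contains the $3$-torsion of a maximal torus, and the claim follows.

A squarefree quadratic or cubic form in $t_0,t_1$ that is semi-invariant under $g$ is invariant. So the equation is invariant, and hence so is $z$. The equation is therefore
\[\alpha t_0^3+\beta t_1^3+t_0t_1\ell(z,w)+c'(z,w)=0.\]
By smoothness, $\alpha\beta\ne0$ and $c'$ is squarefree. A linear change of variables gives the stated form.

Let $p=3$. Then $\Gamma$ consists of three lines, and $G=O_3(G)\rtimes A$, where $A$ is non-cyclic with a scalar subgroup of index $2$. So $A$ contains the sign changes of $t_0,t_1$. After reordering, $c=t_0(\alpha t_0^2+\beta t_1^2)$, so $z$ and $t_0$ have the same character. The equation is then $w^2z+t_1^2\ell(t_0,z)+c'(t_0,z)=0$ with $\ell$ and $z$ independent, as required.
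\end{proof}

\section{del Pezzo surfaces of degree $2$ and $1$}

In degree $1$, every automorphism fixes the base point of $|-K_X|$. This is case \ct{1}.

\begin{thm}[Cases \ct{2A}, \ct{2B}]
If $X$ has degree $2$, then $p\ne2$ and $G$ is in case \ct{2A} or \ct{2B}.
\end{thm}

\begin{proof}
Let $p\ne2$. If $x$ lies on the ramification curve, which is smooth, then $G$ cannot act faithfully on that curve. So $G$ contains the Geiser involution.

Otherwise we may write $X$ as
\[w^2=t_2^4+t_2^2f_2(t_0,t_1)+t_2f_3(t_0,t_1)+f_4(t_0,t_1),\qquad x=(0:0:1:1).\]
Lift $G$ so that it fixes the vector $(0,0,1,1)$. Then $w$ is invariant, and so is $t_2$, since there is no term in $t_2^3$. Thus $G\subset\GL_2(k)$ preserves each $f_i$. If $f_3=0$, we are in case \ct{2B}.

Suppose $f_3\ne0$. Since $f_4\neq0$ by smoothness, $G$ contains no non-trivial scalar. So it acts faithfully on $\bbP^1$, without a fixed point, and preserves the roots of $f_3$. This forces $G\cong\frakS_3$ and $p\ne3$. In suitable coordinates the invariants are generated by $t_0t_1$ and $t_0^3+t_1^3$, so $f_4=\lambda^2t_0^2t_1^2$. Then
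\begin{equation}\label{eq:line}
t_2=0,\qquad w=\lambda t_0t_1
\end{equation}
is an invariant line, contrary to minimality.

Let $p=2$. By \cite{DM2}, $\Aut(X)$ is either cyclic mod $2$ or isomorphic to $2\times\frakS_3$, with center generated by the Geiser involution. So $G$ is not triangular, and $V$ is irreducible. Write $X$ as $w^2+qw=f$. At a point with $q=0$, the differential of $X\to\bbP^2$ has one-dimensional kernel. Hence $q(x)\ne0$, the Geiser involution moves $x$, and $G\cong\frakS_3$.

Choose coordinates in which $g\in G$ acts by $(\epsilon t_0,\epsilon^2t_1,t_2,w)$ and an involution $\sigma\in G$ exchanges $t_0$ and $t_1$. Put $R=k[t_0t_1,t_2^2]$. Then $q\in R$, $f\in R+t_2(bt_0^3+ct_1^3)$, and $\sigma^*w=w+q'$ with $q'\in R$. We have
\[q'^2+qq'=f+\sigma^*f=(b+c)t_2(t_0^3+t_1^3).\]
The left side lies in $R$, so both sides vanish and $q'\in\{0,q\}$. Since $\sigma$ fixes $x$, we get $q'=0$. Again $X$ contains an invariant line of the form \eqref{eq:line}, a contradiction.
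\end{proof}

\section{Conic bundles}\label{sec:conic}

Let $X\to B$ be a minimal conic bundle with $r$ singular fibers, and consider the exact sequence
\[1\to G_K\to G\to H\to1\]
given by the action on $B$. Choose $t$ so that $x$ lies over $\infty$. Then $H$ is an extension of some $\mu_n$ by a group of translations. It acts freely on $\bbA^1$, apart from one orbit with stabilizers of order $n$ when $n>1$. Since $G$ is not cyclic mod $p$, the group $G_K\subset\PGL_2(K)$ is not a $p$-group.

\begin{thm}[Cases \ct{C1} to \ct{C4}]\label{thm:conic}
If $r\le3$, then $G$ is in case \ct{L}, \ct{8} or \ct{F}. If $r\ge4$, then $X$ is equivariantly birational over $B$ to one of \ct{C1} to \ct{C4}, where for now we also allow four simple roots in \ct{C1}. Conversely, these conic bundles have a fixed point and $r\geq4$.
\end{thm}

\begin{proof}
If $x$ is a smooth point of its fiber, then $G_K$ acts trivially on the quotient $T_\infty B$ of $V$. If $x$ is a node, then $G_K$ preserves the leading term of $1/t$ at $x$, which is a product of two independent linear forms. So $G_K/O_p(G_K)$ is cyclic of order $m$ or is $D_{2m}$, with $m\ge2$ prime to $p$.

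\emph{Step 1: $W=O_p(G_K)$ is non-trivial.} The group $W$ fixes a unique point of $\bbP^1(\overline K)$. This point is also fixed by a non-trivial tame element, so it is separable over $K$. Being unique, it is $K$-rational. It gives a $G$-invariant section, so $r=0$.

On the complementary affine line we have $G_K=W\rtimes\mu_m$. By the Frattini argument, $G=W\rtimes G_0$, where $G_0$ is the normalizer of $\mu_m$. Take the fixed point of $\mu_m$ as origin. Then $G_0$ acts semilinearly and preserves the line bundle $\calL\cong\calO(d)$ generated by $W$. If $d\ge1$, we are in case \ct{F}. If $d=0$, then $G$ consists of maps $(t,u)\mapsto(at+b,cu+w)$. A tame complement to the translations has a fixed point in $\bbA^2$, so we are in case \ct{8}.

From now on $O_p(G_K)=1$.

\emph{Step 2: some non-trivial cyclic subgroup of $G_K$ is normal in $G$ and has $K$-rational fixed points.} This holds whenever $m\ge3$, since the multipliers at the two fixed points are then distinct constants. Let $u$ be a coordinate on the generic fiber with zero and pole at these points. Let $G^0$ be the subgroup that fixes both, and let $H^0$ be its image in $H$. Then $G^0\cap G_K=\mu_m$. By Lemma~\ref{lem:line} we may assume that $G^0$ acts on $u$ by a character. If $G=G^0$, then $r=0$ and, as in Step 1, $G$ is in case \ct{L} or \ct{8}.

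Otherwise choose $\sigma\in G\setminus G^0$ and put $v=\sigma^*u$. Then $G$ acts on $(u,v)$ by constant monomial matrices, and $f=uv\in K$ is semi-invariant under $H$. We may multiply $u$ by any $\psi\in K^*$ whose divisor on $\bbA^1$ is $H^0$-invariant. This multiplies $f$ by $\psi\cdot\sigma^*\psi$. So we can make $f$ a monic squarefree polynomial. If $H^0\ne H$, we can also remove from its roots every $H$-orbit that splits into two $H^0$-orbits.

Put $e=\lceil\frac12\deg f\rceil$, $u_1=u/t^e$ and $v_1=v/t^e$. If $\deg f$ is even, then $u_1$ is the coordinate of a smooth equivariant model at $\infty$. On its closed fiber $\mu_m$ fixes only $0$ and $\infty$, and $\sigma$ exchanges them. This contradicts Lemma~\ref{lem:tree}. So $\deg f$ is odd. Then $u_1v_1$ is a local parameter of $B$ at $\infty$, the fiber is singular, and its node is fixed. If $\deg f=1$, then $r=2$, and the action on $(u,v)$ puts $G$ in case \ct{L}. Assume $\deg f\geq3$.

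Suppose $H^0=H$. Then we may take $\sigma\in G_K$, and it exchanges $u$ and $v$. If $g\in G^0$ acts by $(\alpha u,\beta v,h(t))$, its commutator with $\sigma$ lies in $\mu_m$, so $\alpha^m=\beta^m$. Hence $\theta(h)=\alpha^m$ is a character of $H$ with $\theta^2=\chi^m$. This is \ct{C3}.

Suppose $H^0\ne H$. Free orbits split, so the roots of $f$ form the non-free orbit, and its stabilizers are not contained in $H^0$. Thus $n$ is even. After a translation, $H=W\rtimes\mu_n$ and $f=\prod_{w\in W}(t-w)$, so $W\ne0$ and $p>2$. Choose $\sigma$ over $t\mapsto\zeta_nt$. Since $f(\zeta_nt)=\zeta_nf(t)$, it acts by $(v,\zeta_nu,\zeta_nt)$. The lifts of order $p$ of elements of $W$ fix $u$ and $v$. Finally $\sigma^n$ acts by $(-u,-v,t)$, so $m$ is even, and $m\ne2$ because $G/W$ is not cyclic. This is \ct{C4}.

In both cases Lemma~\ref{lem:tree} shows that $\Sigma$ consists of $\infty$ and the roots of $f$.

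If Step 2 does not apply, then $p\ne2$ and $G_K$ is $2^2$ or $2$.

\emph{Step 3: $G_K\cong2^2$.} Diagonalize $G_K$ in the anticanonical embedding of the generic fiber. Its equation becomes $\sum a_iy_i^2=0$, and the involutions are $\tau_i\colon y_i\mapsto-y_i$. After rescaling, the $a_i$ are binary forms with squarefree product and with degrees of the same parity. The equation then defines a conic bundle whose singular fibers lie over $\Sigma_1\cup\Sigma_2\cup\Sigma_3$. Over $\Sigma_i$, the two components are preserved by $\tau_i$ and exchanged by the other two involutions.

The fixed curve of $\tau_i$ is branched over the union of the other two sets. So each $g\in G$ permutes the $\Sigma_i$ as it permutes the $\tau_i$. There is therefore a monomial automorphism of this conic bundle with the same action as $g$ on $B$ and on $G_K$. As $G_K$ is its own centralizer in $\PGL_2(K)$, the element $g$ is itself such an automorphism.

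The group $G_K$ fixes no point of a smooth fiber. So there is a fixed point over $\infty$ exactly when $\infty\in\Sigma$. If two of the $\Sigma_i$ were empty, exactly one $\tau_i$ would have rational fixed points, and Step 2 would apply. Hence an element of $H$ determines the permutation of the indices, and $G$ contains all its monomial lifts. For $r\ge4$ this is \ct{C2}. If $r\le3$, all the $a_i$ are linear and $|H|\le2$. Then $(y_1:y_2:y_3)$ is an equivariant birational morphism to $\bbP^2$, and the tame group $G$ is in case \ct{L}.

\emph{Step 4: $G_K=\langle\tau\rangle$ has order $2$.} Here $G=O_p(G)\rtimes A$, where $A$ is a non-cyclic central extension of $\mu_n$ by $\langle\tau\rangle$. So $n$ is even, the extension splits, and $G=\langle\tau\rangle\times H$. The generic fiber, together with $\tau$, descends to $K^H=k(s)$. By Tsen's theorem it descends to a projective line, on which $\tau$ can be written $u\mapsto\varphi(s)/u$ with $\varphi$ a squarefree polynomial. As Step 2 does not apply, $\varphi$ is not constant.

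Put $e=\frac12|H|\deg\varphi$. Then $u/t^e$ is the coordinate of a smooth equivariant model at $\infty$. The map $t\mapsto at+b$ acts on the closed fiber as multiplication by $a^{-e}$. If $\deg\varphi$ is odd, $G$ acts there as $2^2$ and has no fixed point. If $\deg\varphi$ is even, $H$ acts trivially there and $G$ has a fixed point. So $\deg\varphi$ is even.

The map $s$ has one finite branch point, say $0$, with even ramification index. So $\Sigma$ is the set of simple roots of $\varphi(s(t))$, and $r$ is $|H|$ times the number of non-zero roots of $\varphi$. For $r\ge4$ this is \ct{C1}. If $r=2$, we may take $s=t^2$ and $\varphi=s(s-1)$. With $u_1=u/t$ and $v_1=v/t$, the tame group $G$ acts on the smooth quadric $u_1v_1=t^2-1$ and fixes its point $(1:1:1:0)$ at infinity. So $G$ is in case \ct{L}.
\end{proof}

\begin{prop}\label{prop:data}
Two groups among \ct{C1} to \ct{C4}, with $r=4$ allowed in \ct{C1}, are conjugate by a map respecting the fibrations if and only if they are in the same case and their data are equivalent under $\PGL_2(k)$.
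\end{prop}

\begin{proof}
The case is determined by $G_K$ and, when $G_K\cong2^2$, by whether some involution has rational fixed points. Also $H$ and $m$ are invariants, and so is $\Sigma$ by Lemma~\ref{lem:tree}. This settles \ct{C4}, where $H$ and $m$ determine the normal form.

In \ct{C1}, let $C\to B$ be the double cover formed by the fixed points of $\tau$. Then $\Delta$ is the branch set of $C/H\to B/H$. Conversely, $\Delta$ determines $\varphi\in K^H$ up to squares, and hence the group. In \ct{C2}, Step 3 recovers the $\Sigma_i$ from the fixed curves, and recovers $G$ from $H$ and the $\Sigma_i$.

In \ct{C3}, the double cover $y^2=f^m$ depends, birationally, only on $\Sigma$ and $m$. If $p=2$, then $\theta$ is determined by $\theta^2$. If $p\ne2$, consider the quotient of the generic fiber by $G_K$, with coordinate $y=(u^m+v^m)/2$. Its branch locus consists of $y=\infty$, which is the image of the fixed points of $\mu_m$, and of $y^2=f^m$. The group $H$ acts on the latter by $y\mapsto\theta(h)y$. So the lift is an invariant. Conversely, the datum determines the normal form once an $H$-fixed point of $\Sigma$ is chosen as $\infty$. Any such point may be used in Step 2, since $G$ fixes the node above it.
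\end{proof}

\begin{prop}\label{prop:four}
A group as in \ct{C1} with $r=4$ is conjugate to one in case \ct{C2}. If two groups in cases \ct{C2} to \ct{C4} with $r=4$ are conjugate, then they are in the same case and have equivalent data.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:links} and Lemma~\ref{lem:tree}, every model reached by links is a conic bundle with $r=4$ and a fixed point. We need only study a link that changes the fibration, and this takes place on a quartic del Pezzo surface. In cases \ct{C3} and \ct{C4} there is no such link, since $\mu_m$ acts trivially on the Picard group of every minimal model over $B$.

In \ct{C1}, either $|H|=2$ and $\Delta$ consists of two non-zero points, or $|H|=4$ and $\Delta=\{0,1\}$. In \ct{C2}, the $\Sigma_i$ have sizes $2,2,0$. Either $H=1$, or $|H|=2$ and the sets are $\{0,\infty\}$ and $\{\pm1\}$.

So for $|G|=8$ there is just one datum in each of the two cases. Both occur, through the two projections, on the double cover of $\bbP^1\times\bbP^1$
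\[w^2=(y_0^2+y_1^2)t_0^2+y_0y_1t_1^2,\]
where $G$ is generated by $w\mapsto-w$ and $(y_1,t_1)\mapsto(-y_1,\zeta_4t_1)$.

Let $G\cong2^2$, and consider a link that changes the fibration. The two fibrations make the surface a double cover of $\bbP^1\times\bbP^1$, branched in a smooth curve of bidegree $(2,2)$. The covering involution $\iota$ exchanges the components of the four singular fibers of the first fibration. So does an element of $G_K$, and hence $\iota\in G$, since $\Aut(X)$ is faithful on $\Pic(X)$.

At a fixed point, $G$ is generated by $\iota$ and a second reflection. The latter fixes a curve, so it acts trivially on one factor of $\bbP^1\times\bbP^1$. We may therefore write the surface as $w^2=a(y)t_0^2+b(y)t_1^2$, with $G$ changing the signs of $w$ and $t_1$. Diagonalizing $a$ and $b$ simultaneously gives
\[w^2=(s_1y_0^2+s_2y_1^2)t_0^2-(y_0^2+y_1^2)t_1^2,\qquad s_1s_2(s_1-s_2)\ne0.\]
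The projection to $t$ is of type \ct{C1}, with $\Delta=\{s_1,s_2\}$. The projection to $y$ is of type \ct{C2}, and its two pairs of points are the zeros of $a$ and $b$. Every datum of either kind arises in this way, and both kinds are classified by the set $\{s_1/s_2,s_2/s_1\}$. So these links induce a bijection between the two kinds of data. Both claims follow from Proposition~\ref{prop:data}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Sections~\ref{sec:98}--\ref{sec:conic}. For sufficiency we have Proposition~\ref{prop:cyclic}, and a fixed point has been exhibited in every case except \ct{F} on $\bfF_d$. There we take the point of the negative section above the fixed point of $G_0$.
\end{proof}

\section{Conjugacy classes}

We now prove Theorem~\ref{thm:conj}. By Proposition~\ref{prop:links}, the models with $K_X^2\le4$ are closed under links. So cases \ct{L}, \ct{8}, \ct{F}, \ct{6} can be treated apart from the others.

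\subsection*{Models with $K_X^2\le4$}
Proposition~\ref{prop:links}(1) proves (e) in degree at most $3$ and separates these cases from the rest. The Geiser involution belongs to $G$ in \ct{2A} and not in \ct{2B}. The number $r$ is an invariant. For $r\ge6$, item (f) follows from Propositions~\ref{prop:links}(2) and~\ref{prop:data}. For $r=4$, it follows from Proposition~\ref{prop:four}.

There remain quartic del Pezzo surfaces and conic bundles with $r=5$. The latter are in case \ct{C2}. By Section~\ref{sec:4} and Lemma~\ref{lem:tree}, all links preserve the pair $(B,\Sigma)$ with its $G$-action, and the $G$-set of the ten components or conic classes. In case \ct{C2} these determine the datum, since $\Sigma_i$ is the set where $\tau_i$ preserves the components. They also separate \ct{4} from \ct{C2}: for $p\ne2$ use the last assertion of Theorem~\ref{thm:4}, and for $p=2$ case \ct{C2} is absent.

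Finally, let two quartic surfaces $X$ and $X'$ be equivariantly birational (compare \cite{ST}). Let $\beta$ be the resulting equivariant bijection of conic classes, and let $\phi\colon X\to X'$ be an isomorphism inducing the resulting map $B\to B'$. Then $\phi_*$ and $\beta$ differ by exchanges in some of the five pairs. The exchange of all five pairs commutes with $G$, so after composing $\beta$ with it we may assume that the number of exchanges is even. Changing $\phi$ by an element of $2^4$, we get $\phi_*=\beta$. Then $\phi$ is equivariant, because automorphisms act faithfully on the Picard group.

\subsection*{Special curves}
For the remaining cases we use an invariant in the spirit of the Burnside symbols of \cite{KT}. A \emph{special curve} is a $G$-invariant divisorial valuation of $k(X)$ such that the action of $G$ on the residue field has non-trivial kernel and its image is not a tame cyclic group. The center of such a valuation is either an invariant curve fixed pointwise by a non-trivial normal subgroup, or a fixed point. In the second case the center becomes a curve after finitely many blow-ups.

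The condition in (b) is sufficient. Indeed, $G$ acts birationally on a line bundle over $\bbP^1$, with $\mu_m$ acting by scalars. So $k(X)$ is generated over $K$ by a semilinear line $\Lambda$, and equally by $\Lambda^{-1}$, and Lemma~\ref{lem:line} applies. The condition is also necessary whenever the special curves are exactly the zero section and the section at infinity. For $G$ acts on each through $H$, and $\mu_m$ acts on their normal lines by the standard character and its inverse.

The conditions in (c) and (d) are clearly sufficient. Being triangular is a property of the abstract group, so we divide the rest of the proof accordingly.

\subsection*{Non-triangular groups}
In case \ct{L}, the only fixed point on $\bbP^2$ is the origin, its blow-up has no fixed point, and the only invariant line is at infinity. So if $m\geq2$, the special curves are the exceptional curve and that line, and (b) follows. If $m=1$, there is no special curve, and $G\cong H$ fixes no point of $\bbP^1$. By Dickson's classification \cite{Fab}, isomorphic finite subgroups of $\PGL_2(k)$ without a fixed point are conjugate. So (b) holds here too.

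In case \ct{6} with $p\ne2$, every non-trivial normal subgroup contains the center or the subgroup of order $3$. Both have finitely many fixed points, and $x$ is the only common one. The blow-up of $x$ has no fixed point. So there is exactly one special curve, and $G$ is not in case \ct{L}. For every $p$, the order of $O_p(G)$ is $1$ in case \ct{L}, and it is $|W|\ge4$ in cases \ct{8} and \ct{F}. In case \ct{6} it is $2$ if $p=2$ and $1$ otherwise. This separates all these cases, except \ct{8} from \ct{F}.

In \ct{8} and \ct{F}, the group $W=O_p(G)$ spans a two-dimensional space $U$, namely $k^2$ or $H^0(\calO(1))$. The group $G_0$ acts on $U$ faithfully and irreducibly. In case \ct{8} there is no fixed point on $\bbP^2$, and the only invariant line is at infinity. In case \ct{F} there is no invariant line in $\bbP^2$, and no fixed point on $\bfF_1$. So in each case there is exactly one special curve. Let $(R,\frakm)$ be its valuation ring.

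Let $j$ be the largest integer such that $w^*\psi-\psi\in\frakm^j$ for all $w\in W$ and $\psi\in R$. Then $\delta_w=w^*-1$ is a $k$-derivation $R\to\frakm^j/\frakm^{j+1}$. In case \ct{8}, with $w$ acting by $(t+a,u+b)$, we find
\[j=1,\qquad\delta_w(t/u)=(a-bt/u)/u,\qquad\delta_w(1/u)=0.\]
In case \ct{F}, with $w$ acting by $(t,u+a+bt)$, we find
\[j=2,\qquad\delta_w(t)=0,\qquad\delta_w(1/u)=-(a+bt)/u^2.\]
So $j$ separates the two cases. In both, $w\mapsto\delta_w$ extends to an equivariant $k$-linear isomorphism from $U$ onto the span of the $\delta_w$. Hence $W\subset U$ and $G_0\subset\GL(U)$ are birational invariants. This proves (c) and (d) for these groups.

\subsection*{Triangular groups}
Case \ct{L} is characterized by $O_p(G)=1$. Isomorphic finite subgroups of $(k^*)^2$ are conjugate under $\GL_2(\mathbb Z)$, by the theory of elementary divisors. This proves (a).

In case \ct{8}, the group $G_0$ is diagonal and non-cyclic. It contains a non-trivial element that acts on one coordinate only, so $W=W_1\times W_2$. On a smooth toric surface, $G_0$ fixes only the torus-fixed points. So a special curve centered at a point of $\bbP^1\times\bbP^1$ would be a monomial valuation $\nu$ with $\nu(t)\nu(u)\ne0$. If $W_1\ne0$, invariance forces $\nu(t)<0$, so $(t+a)/t$ has residue $1$. The same holds for $u$. Thus $W$ acts trivially on the residue field, which is generated by a monomial, and $G$ acts on it through a tame cyclic group. This is a contradiction.

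The special curves are therefore invariant fibers of the two projections. If $W_2=0$, they are $u=0$ and $u=\infty$, with tame kernel, and (b) follows. If $W_1$ and $W_2$ are both non-zero, they are $t=\infty$ and $u=\infty$, and their kernels are not tame. The $G$-surface is then the product of its two special curves, on each of which $\infty$ is the unique fixed point. This proves (c).

In case \ct{F}, the group $G_0$ fixes a point of $B$. Since $G$ is not cyclic mod $p$, the group $G_0$ contains a group of scalars $\mu_m$ with $m\ge2$. Let $X'$ be any minimal conic bundle birational to $\bfF_d$ over $B$. The fixed point of $W$ on the generic fiber gives an invariant section $S$, so $X'$ has no singular fiber. The complement of $S$ is a torsor under a line bundle $\calL'$ of degree $-S^2$, and $W\subset H^0(\calL')$. Hence $\calO(d)\subset\calL'$, and $X'\cong\bfF_e$ with $e\ge d\ge1$.

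If $e=1$, then $W$ has no base point in $\calL'$. Its image in each fiber of $\calL'$ is non-zero and stable under $\mu_m$, so it has at least three elements. After $S$ is contracted, every orbit in $\bbP^2$ other than the image of $S$ therefore contains three collinear points.

By Proposition~\ref{prop:links}(3), every chain of links thus preserves the fibration and never reaches $\bbP^1\times\bbP^1$. So $G$ is not in case \ct{8}. Step 1 in the proof of Theorem~\ref{thm:conic} recovers $d$, $W$ and the action of $G_0\cong G/W$ on $\calO(d)$ from the generic fiber. This proves (d) and completes the proof of Theorem~\ref{thm:conj}.\qed

\begin{thebibliography}{CTZ26}

\bibitem[Bla06]{Bl06} J.~Blanc, \emph{Finite abelian subgroups of the Cremona group of the plane}, thesis, arXiv:math/0610368.

\bibitem[Bla09]{Bl09} J.~Blanc, \emph{Sous-groupes alg\'ebriques du groupe de Cremona}, Transform. Groups 14 (2009), 249--285.

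\bibitem[Bla11]{Bl11} J.~Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. 86 (2011), 469--497.

\bibitem[BCPS]{BCPS} F.~Bleher, T.~Chinburg, B.~Poonen and P.~Symonds, \emph{Automorphisms of Harbater--Katz--Gabber curves}, Math. Ann. 368 (2017); arXiv:1509.02139.

\bibitem[CTZ25]{CTZ25} I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang, \emph{Conjugacy classes of linear actions in the plane Cremona group}, arXiv:2508.09929.

\bibitem[CTZ26]{CTZ26} I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang, \emph{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.

\bibitem[dJS03]{dJS} A.~J.~de Jong and J.~Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. 125 (2003), 567--580.

\bibitem[DD16]{DD16} I.~Dolgachev and A.~Duncan, \emph{Fixed points of a finite subgroup of the plane Cremona group}, Algebr. Geom. 3 (2016), 441--460; arXiv:1408.4042.

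\bibitem[DD18]{DD18} I.~Dolgachev and A.~Duncan, \emph{Regular pairs of quadratic forms on odd-dimensional spaces in characteristic $2$}, Algebra Number Theory 12 (2018); arXiv:1510.06803.

\bibitem[DD19]{DD19} I.~Dolgachev and A.~Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. 83 (2019).

\bibitem[DI09]{DI} I.~Dolgachev and V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. 269, Birkh\"auser, 2009, 443--548.

\bibitem[DM22]{DM2} I.~Dolgachev and G.~Martin, \emph{Automorphisms of del Pezzo surfaces in characteristic $2$}, arXiv:2209.09082; for degree $2$ see also arXiv:2206.08913, Theorem 1.1.

\bibitem[DM24]{DM1} I.~Dolgachev and G.~Martin, \emph{Automorphisms of del Pezzo surfaces in odd characteristic}, J. Lond. Math. Soc. 109 (2024).

\bibitem[ESS25]{ESS} A.~Elagin, J.~Schneider and E.~Shinder, \emph{Atomic decompositions for derived categories of $G$-surfaces}, arXiv:2512.05064.

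\bibitem[Fab]{Fab} X.~Faber, \emph{Finite $p$-irregular subgroups of $\PGL_2(k)$}, arXiv:1112.1999.

\bibitem[Isk96]{Isk96} V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem[Isk08]{Isk08} V.~Iskovskikh, \emph{Two non-conjugate embeddings of $S_3\times\mathbb Z_2$ into the Cremona group II}, Adv. Stud. Pure Math. 50 (2008), 251--267.

\bibitem[KT22]{KT} A.~Kresch and Yu.~Tschinkel, \emph{Equivariant birational types and Burnside volume}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem[LPR06]{LPR} N.~Lemire, V.~Popov and Z.~Reichstein, \emph{Cayley groups}, J. Amer. Math. Soc. 19 (2006), 921--967.

\bibitem[ST25]{ST} C.~Shramov and A.~Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree $4$}, arXiv:2512.19660.

\bibitem[Tsy11]{Tsy} V.~Tsygankov, \emph{Equations of $G$-minimal conic bundles}, Mat. Sb. 202 (2011), no.~11, 103--160.

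\end{thebibliography}

\end{document}
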